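# Ground-state manifolds of classical dipoles with and without the Luttinger–Tisza condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical dipoles often have a continuum of ground states although their Hamiltonian has only discrete symmetries. The existing explanation is limited to commensurate order obtained by the Luttinger–Tisza method, and it predicts a sphere determined by the point group. We remove both limitations and correct the prediction. For any crystal with generic symmetric couplings, we characterize the full ground-state set. For the fourteen Bravais lattices, we classify the non-accidental Luttinger–Tisza manifolds, whose dimension can reach four. For the untruncated dipolar interaction, we reduce the ground-state problem exactly to one chamber whenever the crystal is generated by mirrors that contain no site. A topological obstruction then forces continuous degeneracies that symmetry does not predict, and yields infinitely many clusters with a ground-state continuum.

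## I. Introduction

The systematic study of dipolar order began in 1946, when Luttinger and Tisza (LT) replaced the fixed length of each spin by a single global constraint [1]. It later emerged that the ground states on the square, honeycomb and cubic lattices form continua [2,3]. The same happens on the fcc-kagome lattice [4] and for eight dipoles at the corners of a cube, which led Schönke, Schneider and Rehberg to ask whether any other cluster has this property [5]. Arrays of nanomagnets have since made the geometry an experimental design parameter [6].

Schildknecht, Schütt, Heyderman and Derlet proposed a general rule [7]. If the LT method works and the order is commensurate, the ground states should form the unit sphere of an irreducible component of the vector representation $V$ of the point group. They left the other cases open. Their derivation lets the point group act as $V$ on every Fourier block. However, the point group also permutes wave vectors, and a superposition of degenerate modes need not have spins of unit length. We show that the rule can fail in both directions.

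Other work treats particular lattices or interactions. Multiple-$k$ states have been analyzed for isotropic exchange and on the fcc lattice [8], and the length constraint has been studied for single spirals [9]. In Er₂Ti₂O₇, a degeneracy is known to survive all symmetric bilinear couplings [10]. Recent numerical surveys cover dipoles on the Bravais and Archimedean lattices [11,12]. Rigorous results for the untruncated interaction on square and cubic lattices rest on reflection positivity [13].

In this paper, we replace the rule of Ref. [7] by the four results in Table I. None of their proofs requires a numerical lattice sum.

**Table I.** Summary of the results.

| | System | Assumption | Ground states |
|---|---|---|---|
| 1 | Any crystal, LT or not | Generic symmetric couplings | One class, Eq. (2), or its aperiodic analogue |
| 2 | Any Bravais lattice, commensurate or not | Non-accidental LT minimum | Classified whenever LT works; dimension at most 4 |
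| 3 | Pure dipoles on a mirror crystal | None | Images of the minimizers in one chamber |
| 4 | The same, one site per chamber | None | A continuum for some position of the site |

Section II defines the model, and Section III proves the four results. Section IV contains examples, including counterexamples to the earlier rule and the answer to the question of Ref. [5]. Section V states what remains open.

## II. Model & Symmetries

We consider XY or Heisenberg spins of unit length, with

$$
H=\frac12\sum_{i\ne j}S_i\cdot T(r_i-r_j)S_j+\frac12\sum_{i,j}S_i\cdot J_{ij}S_j,
\qquad T(r)=\frac{1-3\hat r\hat r^{T}}{|r|^3}. \tag{1}
$$

Pure dipoles correspond to $J=0$. In three dimensions we omit the sample-shape term, as in Ref. [7]. That is, we use the Ewald sum without its zero-wave-vector term.

Let $G$ be the space group and $V(g)$ the orthogonal part of $g\in G$. For XY spins we keep only operations that preserve the spin plane. The group acts on a configuration $\mathbb S=(S_i)$ by $(R(g)\mathbb S)_{gi}=V(g)S_i$. The additional sign carried by axial vectors drops out of $H$.

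We call $J$ *admissible* if $J_{ij}=J_{ji}^T$, $\sum_j\|J_{ij}\|<\infty$ and $J_{gi,gj}=V(g)J_{ij}V(g)^T$. This includes symmetry-allowed exchange and single-ion anisotropy.

The LT method minimizes $H$ under the weak condition that $|S_i|^2$ has mean one. It works if some minimizer also satisfies the strong condition $|S_i|=1$ at every site.

## III. Ground States

### A. Degeneracy without the Luttinger–Tisza condition

Fix a magnetic unit cell whose period lattice is invariant under the point group. Every periodic configuration fits into such a cell. The matrices $R(g)$ then form a finite group, and $H=\frac12\mathbb S^T\mathcal H\mathbb S$, where $\mathcal H$ is symmetric and commutes with $R$. Every such matrix arises from a finite-range admissible $J$: place each required block on one bond and average over $G$.

Let $\mathcal A$ be the real linear span of the $R(g)$, and let $\mathcal U$ be the group of orthogonal matrices in $\mathcal A$. This group is usually continuous, since its Lie algebra is spanned by the matrices $R(g)-R(g)^{-1}$. Define the *class* of a configuration by

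$$
[\mathbb S]=\{U\mathbb S:\ U\in\mathcal U,\ |(U\mathbb S)_i|=1\text{ for all }i\}. \tag{2}
$$

**Result 1.** *(a) Two configurations have equal energy for every admissible $J$ if and only if they lie in the same class. In particular, the class of any ground state consists of ground states.*

*(b) For all $\mathcal H$ outside a closed set of measure zero, the minimizers in the cell form exactly one class.*

Every $U\in\mathcal U$ commutes with $\mathcal H$, which proves one direction of (a). The converse is a real form of the description of second-moment ambiguities in signal recovery [14].

Let $\mathcal A'$ be the commutant of $\mathcal A$, which is closed under transposition. Equal energies imply $\mathbb S^TB\mathbb S=\mathbb S'^TB\mathbb S'$ for all symmetric $B\in\mathcal A'$. Hence $B\mathbb S\mapsto B\mathbb S'$ is a well-defined isometry between the $\mathcal A'$-modules $\mathcal A'\mathbb S$ and $\mathcal A'\mathbb S'$. Their orthogonal complements are isomorphic by complete reducibility, and the polar part of an isomorphism is an isometric one. Together these maps form an orthogonal $U$ that commutes with $\mathcal A'$ and sends $\mathbb S$ to $\mathbb S'$. The double commutant theorem gives $U\in\mathcal A$.

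For (b), we use the convexity argument familiar from lattice statistical mechanics [15]. The minimal energy is a concave semialgebraic function of $\mathcal H$, so it is differentiable outside a closed null set. At a point of differentiability, its derivative in a direction $B$ equals $\frac12\mathbb S^TB\mathbb S$ for every minimizer. All minimizers therefore lie in one class by (a). ∎

Periodicity can also be dropped. Consider all configurations whose volume-averaged two-spin correlations exist. Average these over the point group, and define the energy per site by integrating the Fourier-transformed interaction against the resulting structure factor. The infimum of this energy is concave and Lipschitz on the separable Banach space of admissible $J$. By Mazur's theorem [15], it is Gateaux differentiable on a dense $G_\delta$ set. For these $J$, the same argument shows that *all ground states share one symmetrized correlation function, and every configuration with this function is a ground state.*

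We can now say when a rule like that of Ref. [7] is valid. Let $E=\mathcal A\mathbb S$, and let $G_i$ be the stabilizer of site $i$.

**Corollary.** *Suppose that $E$ consists of $m$ copies of an $n$-dimensional representation that is absolutely irreducible under every $G_i$. Then $[\mathbb S]\cong O(n)/O(n-m)$.*

Indeed, $\mathcal U$ acts on $E$ as $O(n)$, and $\mathbb S$ corresponds to an $n\times m$ matrix of rank $m$. The symmetric operator on $E$ that represents $|S_i|^2$ commutes with $G_i$. By Burnside's theorem, $G_i$ spans all $n\times n$ matrices, so this operator also commutes with $\mathcal U$. The whole orbit therefore satisfies the strong condition. ∎

The case $m=1$ gives the spheres in all the examples of Ref. [7]. The relevant group is thus the site symmetry, and the LT method is not needed.

### B. Luttinger–Tisza manifolds on Bravais lattices

We next take Heisenberg spins on a three-dimensional Bravais lattice. By inversion symmetry, the Fourier transform $\mathcal H(k)$ is real and symmetric. We compare all finite Fourier sums

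$$
S(r)=\sum_p a_pe^{ip\cdot r},\qquad a_{-p}=\bar a_p,
$$

whether commensurate or not. With $\equiv$ denoting equality modulo reciprocal vectors, the strong condition reads

$$
\sum_{p+p'\equiv Q}a_p\cdot a_{p'}=\delta_{Q,0}. \tag{3}
$$

Let $k$ minimize the lowest eigenvalue of $\mathcal H(k)$, with eigenspace $E_k$ of dimension $e$. Its images $gk$ are the arms of its star, and $\mathcal P_k$ is its little group. Let $F$ be the space of vectors fixed by $\mathcal P_k$. We call the minimum *non-accidental* if:

1. It is attained on one star only, and $E_k$ is irreducible under $\mathcal P_k$.
2. Every relation $g_1k+g_2k\equiv g_3k+g_4k$ persists when $k$ is moved along $F$.

The second condition is empty for $F=0$. Otherwise it excludes only a lower-dimensional subset of $k+F$.

Let $\mathcal M$ be the set of solutions of Eq. (3) with $p$ in the star and $a_p$ in the complexification of $E_p$. The LT method works exactly when $\mathcal M$ is nonempty, and $\mathcal M$ is then the ground-state set.

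**Result 2.** *Let the minimum be non-accidental.*

*(a) If $F\neq0$, then $\mathcal M$ is nonempty exactly when $F$ is a line and the spaces $E_{gk}$, for $g$ fixing $F$ pointwise, are the plane $F^\perp$ or two orthogonal lines in it. In that case $\mathcal M$ is a finite union of circles.*

*(b) If $F=0$, then $\mathcal M$ is given by Table II.*

**Table II.** All stars with $F=0$. The first seven rows have $2k\equiv0$. The first three columns are the standard list of isolated symmetry points [16], with the centered tetragonal lattice described as face-centered in the fourth row. Listed components may intersect.

| Arms | Location | $e$ | $\mathcal M$ |
|---|---|---|---|
| 1 | any lattice | 1, 2, 3 | $S^{e-1}$ |
| $n=2,3$ | wherever present | 1 | $S^{n-1}$ if the $E_p$ are orthogonal, otherwise $2n$ points |
| 3 | simple cubic X, M; fcc X | 2 | eight 2-spheres |
| 4 | face-centered L | 1 | 16 points, four circles, or a torus |
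| 4 | fcc L | 2 | four-dimensional, Eq. (6) |
| 6 | bcc N, $E_k$ along a cube edge | 1 | $S^2\times S^2$ |
| 6 | bcc N, $E_k$ along a face diagonal | 1 | two 2-spheres and three circles |
| 2 | body-centered P or W, $4k\equiv0$ | 1, 2, 3 | $S^{e-1}\times S^{e-1}$ |
| 2 | hexagonal K, H | 1; 2 | empty; two circles |
| 6 | fcc W | 1; 2 | eight 2-spheres; three-dimensional |

*Proof of (a).* Choose a generic unit vector $q\in F$ and give the arm $gk$ the label $\nu=gq$. Let $f_\nu(r)$ be the sum of $a_pe^{ip\cdot r}$ over the arms with label $\nu$. By condition 2, Eq. (3) implies at every site

$$
\sum_{\nu+\nu'=\mu}f_\nu\cdot f_{\nu'}=\delta_{\mu,0}. \tag{4}
$$

The labels are unit vectors, so $\mu=2\nu$ gives $f_\nu\cdot f_\nu=0$. Thus $f_\nu$ vanishes whenever it is a multiple of a real vector.

If $\dim F\ge2$, each label has one arm and $e=1$, so $\mathcal M$ is empty. If $F$ is a line, then either $E_k=F$, and $\mathcal M$ is again empty, or $f_\nu\perp\nu$.

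In the last case, only one pair $\pm\nu$ has $f_\nu\neq0$ at a given site. Otherwise, choose two such labels $\nu,\nu'$ with the smallest positive angle. A different pair with the same sum would contain a label closer to $\nu$, so Eq. (4) gives $f_\nu\cdot f_{\nu'}=0$. Orthogonal null vectors in $\mathbb C^3$ are proportional. Both are then multiples of the real vector $\nu\times\nu'$ and must vanish, a contradiction.

Let $C$ generate the rotations in $\mathcal P_k$, and let $\Lambda$ be the lattice of reciprocal vectors normal to $q$. The normal components of the arms with label $q$ form one orbit in $(1-C)^{-1}\Lambda/\Lambda$. This group has 4, 3, 2 or 1 elements for $C$ of order 2, 3, 4 or 6, and its zero is an orbit by itself. Three cases remain.

- **One arm.** The equation $a_k\cdot a_k=0$ has nonzero solutions exactly when $e=2$. They are circular helices.
- **Two or three arms, $C$ of order two.** Here $e=1$, so $a_p=c_pu_p$ with real unit vectors $u_p$. The equation $f_q\cdot f_q=0$ gives $\sum c_p^2=0$ and $c_pc_{p'}\,u_p\cdot u_{p'}=0$ for $p\ne p'$. Three arms have polarizations related by 120° rotations and give no nonzero solution. Two arms require $u_p\perp u_{p'}$ and $c_{p'}=\pm ic_p$.
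- **Two arms, $C$ of order three.** This occurs only on the hexagonal line KH, since rhombohedral and cubic mirrors fix all three elements of the group. The two amplitudes are null and orthogonal, hence proportional. There is only one axis, so $|f_q|$ is constant, and one amplitude must vanish.

In every surviving case $|f_\nu|$ is independent of $r$, so the same axis is used at all sites. Only a phase and finitely many discrete choices remain, which proves (a).

*Proof of (b).* For $2k\equiv0$ the amplitudes are real. With one arm, Eq. (3) is only a normalization. Below, $\hat e_j$ are Cartesian unit vectors and cube edges have length one.

**Two or three arms.** The sums of distinct arms are distinct, so the amplitudes must be mutually orthogonal. For $e=1$, all pairs of arms are equivalent by symmetry, which gives the second row. For $e=2$, the amplitudes are the rows of a matrix $A$ with zero diagonal, and

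$$
A_{13}A_{23}=A_{12}A_{32}=A_{21}A_{31}=0. \tag{5}
$$

This is a union of eight coordinate 3-spaces, whose unit spheres give the third row.

**Four arms.** Put $n_0=(1,1,1)$ and $n_j=C_jn_0$, where $C_j$ is the twofold rotation about $\hat e_j$. In units of the cell edges the arms are $\pi n_a$. Call their amplitudes $v_a$. Up to signs, the spins on the four sublattices are

$$
y_0=\sum_av_a,\qquad y_j=\sum_a(n_a)_jv_a .
$$

For $e=1$, write $v_0=c_0u$ and $v_j=c_jC_ju$ with $|u|=1$. Define $t_0,\dots,t_3$ from the $c_a$ as the $y$'s are defined from the $v_a$. Equation (3) becomes $\sum t_b^2=4$ and

$$
\gamma_j\,(t_0^2+t_j^2-t_l^2-t_m^2)=0,\qquad \gamma_j=2u_j^2-1,
$$

where $\{j,l,m\}=\{1,2,3\}$. Since $\sum\gamma_j=-1$, the number of vanishing $\gamma_j$ is zero, one or two. These cases give 16 points, four circles and a torus.

For $e=2$, let $A$ have rows $y_1,y_2,y_3$. The conditions $n_a\cdot v_a=0$ become

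$$
\operatorname{tr}A=0,\qquad y_0+b(A)=0,\qquad
b(A)=(A_{23}+A_{32},\,A_{13}+A_{31},\,A_{12}+A_{21}), \tag{6}
$$

with all four $y$'s of unit length. Equivalently, the unit vectors

$$
z_0=(0,y_0),\quad z_1=(A_{11},0,A_{13},A_{12}),\quad
z_2=(A_{22},A_{23},0,A_{21}),\quad z_3=(A_{33},A_{32},A_{31},0)
$$

sum to zero. These are four equations on $(S^2)^4$. Number the coordinates of $\mathbb R^4$ from 0 to 3. A solution is singular only if some $\lambda\neq0$, with its $b$th entry set to zero, is a multiple of $z_b$ for every $b$.

Such a $\lambda$ cannot lie on a coordinate axis, since three numbers $\pm1$ cannot sum to zero. Its direction therefore determines the $z_b$ up to signs, so the singular set has dimension at most three. The solution $z_0=-z_1=(0,0,1,0)$, $z_2=-z_3=(1,0,0,0)$ is regular. Hence $\dim\mathcal M=4$.

**bcc N.** Let $v_j^\pm$ be the amplitudes at $\pi(\hat e_l\pm\hat e_m)$. Each of the two cubic sublattices poses a three-arm problem, with amplitudes $v_j^++v_j^-$ and $v_j^+-v_j^-$ respectively. If $v_j^\pm\parallel\hat e_j$, the two problems are independent and give $S^2\times S^2$.

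For polarization along a face diagonal, the first triple forms a matrix $A$ with zero diagonal. The second is obtained, up to row signs, by exchanging the two off-diagonal entries in each row. Applying Eq. (5) to both shows that no two neighbors in the cycle

$$
A_{13},\ A_{23},\ A_{32},\ A_{12},\ A_{21},\ A_{31}
$$

can both be nonzero. The maximal allowed supports are two triples and three pairs.

**Two arms with $2k\not\equiv0$.** Write $S=u\cos(k\cdot r)+w\sin(k\cdot r)$ with $u,w\in E_k$. Equation (3) requires $|u|=|w|=1$. If $4k\not\equiv0$, it also requires $u\cdot w=0$.

**fcc W.** The arms are $\pm W_j$, with $W_3=2\pi(1,0,\frac12)$ and its cyclic permutations. The eigenspace at $W_j$ is the line along $\hat e_j$ or the plane normal to it. We have $4W_j\equiv0$, while the three vectors $2W_j$ and the twelve vectors $\pm W_j\pm W_l$ are distinct and nonzero. For cosine and sine amplitudes $u_j,w_j$, Eq. (3) thus states that $|u_j|=|w_j|$, that $\sum|u_j|^2=1$, and that the three spaces $\operatorname{span}(u_j,w_j)$ are mutually orthogonal.

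If none of these spaces is a plane, then $w_j=\pm u_j$, and each of the eight sign choices gives a two-dimensional three-arm solution set. This settles $e=1$. If the $j$th space is a plane, at most one other is nonzero, and it lies along $\hat e_j$. Two angles and one amplitude ratio remain, so the dimension is three. ∎

### C. Exact ground states of mirror crystals

We now set $J=0$ and determine ground states without assuming an ordering vector. Let $\mathcal W$ be a discrete group generated by reflections. Its mirrors cut space into congruent open chambers $w\mathcal K$, one for each $w\in\mathcal W$. We consider three kinds of chamber:

- a bounded polyhedron, which gives a bulk crystal;
- an infinite prism over a rectangle or triangle, which gives a layer;
- a cone with three faces, which gives a finite cluster.

A *mirror crystal* is the orbit of finitely many points $x_1,\dots,x_n\in\mathcal K$. Its ground states are the configurations of lowest energy per site among all periodic configurations of any period, or among all configurations for a cluster.

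Given spins $\sigma=(\sigma_1,\dots,\sigma_n)$ in $\mathcal K$, the method of images [17] defines the *image configuration*

$$
S_{wx_a}=\det V(w)\,V(w)\,\sigma_a. \tag{7}
$$

Let $h(\sigma)$ be its energy per chamber. For $n=1$, we have $h=\frac12\sigma\cdot M(x)\sigma$ with the symmetric matrix

$$
M(x)=\sum_{w\neq1}\det V(w)\;T(x-wx)\,V(w). \tag{8}
$$

**Result 3.** *The ground states of a mirror crystal are exactly the image configurations of the minimizers of $h$. For $n=1$, the LT method works, and the ground-state manifold is the unit sphere in the lowest eigenspace of $M(x)$.*

For XY spins, $M$ is restricted to the spin plane. The square and cubic cases are accessible to reflection positivity [13]. We treat all mirrors at once by using Brown's magnetostatic variational principle [18].

Choose a $\mathcal W$-invariant period lattice consisting of translations in $\mathcal W$. Smear each dipole with a smooth radial density $\eta$ of unit mass, supported in balls that are disjoint and miss the mirrors. With $m(r)=\sum_iS_i\eta(r-r_i)$, define

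$$
\Phi(\psi)=\int\Big(m\cdot\nabla\psi-\frac{|\nabla\psi|^2}{8\pi}\Big)\,d^3r .
$$

The integral extends over one period, and $\psi$ is periodic with square-integrable gradient. For a cluster it extends over all space.

The maximizer of $\Phi$ is the magnetostatic potential $\phi$, which is unique up to a constant. By the mean-value property, smearing does not change the interaction between different dipoles. Hence

$$
\max\Phi=H+\frac{2\pi}{3}\Big(\int\eta^2\Big)\sum_i|S_i|^2 .
$$

Restricting $\psi$ to vanish on all mirrors can only lower the maximum. It also splits $\Phi$ into independent problems, one per chamber.

For an image configuration the restriction costs nothing. Indeed, the average of $\det V(w)\,\phi\circ w$ over $\mathcal W$ modulo periods is again a maximizer, and it is odd under every reflection. The maximum in one chamber is therefore $h$ plus the self-energy. For an arbitrary configuration we obtain

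$$
H\ \ge\ \sum_w h(\sigma^w),\qquad \sigma^w_a=\det V(w)\,V(w)^{-1}S_{wx_a}, \tag{9}
$$

where the sum runs over the chambers in one period.

Suppose that equality holds. The restricted maximizer is then a global one, so $\phi$ can be chosen to vanish on all mirrors. Let $s$ be the reflection in a wall of some chamber. The function $\phi+\phi\circ s$ has zero value and zero normal derivative on this wall, and it is harmonic outside the balls. By unique continuation, it vanishes in the chamber outside the balls.

Around a site $x$ of that chamber, this function is the potential of the dipole $S_x+V(s)S_{sx}$ plus a function that is harmonic across the ball. Hence $S_{sx}=-V(s)S_x$. This holds for every wall, so equality in Eq. (9) occurs only for image configurations. The first statement follows.

Equation (9) holds for spins of any length. For $n=1$ it gives $H\ge\frac12\lambda_{\min}(M)\sum_i|S_i|^2$. Image configurations of unit spins attain this bound, so the LT method works. ∎

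### D. Topologically enforced degeneracy

For one site per chamber, a continuous degeneracy is thus equivalent to a degeneracy of the lowest eigenvalue of $M(x)$. This must occur somewhere, even if the chamber has no symmetry.

**Result 4.** *Every chamber listed in Section III C contains a point $x$ whose mirror crystal has a circle or a 2-sphere of ground states. This holds for Heisenberg spins and, for layers, also for XY spins.*

Suppose that the lowest eigenvalue is simple throughout $\mathcal K$. Since $M$ is continuous and $\mathcal K$ is convex, there is a continuous unit eigenvector $u(x)$. We determine its behavior at the boundary. The periodic kernel differs from $T$ by a smooth function near the origin, so only images that approach $x$ give unbounded terms in Eq. (8).

At a small distance $d$ from an interior point of a face with inward normal $\hat n$,

$$
M=-\frac{1+\hat n\hat n^T}{8d^3}+O(1).
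$$

Hence $u\to\epsilon\hat n$, with a sign $\epsilon$ that is constant on each face.

Next consider an interior point of an edge with dihedral angle $\pi/m$, where $m\ge2$. In cylindrical coordinates $(\rho,\alpha,z)$ about the edge,

$$
M=\frac{N(\alpha)}{8\rho^3}+O(1),
$$

uniformly for $0<\alpha<\pi/m$. The matrix $N$ collects the $m$ reflected and $m-1$ rotated images around the edge, and $\hat e_z$ is one of its eigenvectors.

Let an image be at distance $2\rho s$, so that $0<s\le1$. By Eq. (8), its contribution to $(N_{\alpha\alpha},N_{\rho\rho},N_{zz})$ is

$$
s^{-3}\big(-(2-s^2),\ \pm(1+s^2),\ \pm1\big),
$$

with the upper sign for rotations and the lower sign for reflections. Since $(1-2s^2)/s^3\ge-1$ on $(0,1]$,

$$
\begin{aligned}
N_{\rho\rho}-N_{\alpha\alpha}&=\sum_{\rm refl}\frac{1-2s^2}{s^3}+\sum_{\rm rot}\frac{3}{s^3}\ \ge\ 2m-3\ \ge1,\\
N_{zz}-N_{\alpha\alpha}&=\sum_{\rm refl}\frac{1-s^2}{s^3}+\sum_{\rm rot}\frac{3-s^2}{s^3}\ \ge\ 2m-2 .
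\end{aligned} \tag{10}
$$

The lowest eigenvalue of $N$ is therefore separated from the others by at least one, and its eigenvector lies within 45° of $\pm\hat e_\alpha$. For small $\rho$, it follows that $u\cdot\hat e_\alpha\neq0$ along the whole arc between the two faces. The vector $\hat e_\alpha$ points inward at one end of this arc and outward at the other. Thus *adjacent faces have opposite signs $\epsilon$.*

Every chamber except the infinite prism over a rectangle has three mutually adjacent faces. For these chambers we have a contradiction.

For the rectangle, $\hat e_z$ is an eigenvector of $M$ everywhere. Since $u$ is in-plane near the walls, it is in-plane throughout by continuity. Follow a counterclockwise loop close to the boundary. The vector $u$ is nearly constant along each side and turns by $-\pi/2$, together with $\hat e_\alpha$, at each corner. Its winding number is $-1$, which is impossible for a unit vector field that is continuous inside the loop. ∎

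## IV. Examples

### A. Square, honeycomb and cubic lattices, and their stacks

Placing $x$ at the center of a square, an equilateral triangle or a cube gives the square, honeycomb or cubic lattice. By Schur's lemma, the symmetry of the chamber makes $M$ a multiple of the identity, in the plane for the first two lattices and in space for the third. Result 3 then gives a circle, a circle and a 2-sphere, for XY, XY and Heisenberg spins respectively. These are the states of Refs. [2,3], and there are no other ground states of any period.

The incenter of the 30°–60°–90° triangle generates the Archimedean lattice (4.6.12). Reference [12] finds a canted state on this lattice and reports that canting always coincides with failure of the strong condition. Result 3 shows that the strong condition holds here. The canting is the orientation of an eigenvector of $M$, which no symmetry fixes.

Now stack finitely many square or honeycomb layers directly above one another, at arbitrary heights. The sites lie on the axis of the chamber. The quadratic form $h$ is invariant under a fourfold or threefold rotation of all $\sigma_a$, and hence under all rotations about this axis. For XY spins, every such stack has a continuous degeneracy.

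This includes systems for which the LT method fails. For three layers at a small spacing $d$,

$$
h=d^{-3}\big(\sigma_1\cdot\sigma_2+\sigma_2\cdot\sigma_3+\tfrac18\sigma_1\cdot\sigma_3\big)+O(1).
$$

The amplitudes of the lowest mode tend to $(1,-t,1)$, where $t>0$ and $t^2-t/8=2$. By Eq. (9), this mode is also the LT minimum of the stack. Since $t\neq1$, it violates the strong condition.

### B. Counterexamples to the point-group rule

Take the unit square as the base of the chamber and put $x=(\varepsilon,\varepsilon)$. The resulting breathing square lattice has point group $C_{4v}$, so $V$ is irreducible. By Result 3, the LT method works and the order is commensurate. The rule of Ref. [7] predicts a circle for XY spins. For small $\varepsilon$, however, Eq. (10) shows that the lowest eigenvalue of $M$ is simple. There are exactly two ground states.

Conversely, take any rectangle with sides $a\neq b$. The sites are $(\pm x_1+2a\mathbb Z)\times(\pm x_2+2b\mathbb Z)$. The shortest bonds lie along the axes, so every symmetry preserves the pair of axes. No symmetry exchanges them, because rows and columns have different densities. The point group is therefore $C_{2v}$, and the rule predicts no continuous degeneracy. Result 4 nevertheless gives a position with a circle of XY ground states for every aspect ratio.

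### C. Clusters

The reflection groups with a three-faced cone have orders $4m$ for every $m\ge2$, and 24, 48 and 120. Result 4 gives a cluster of identical dipoles with a continuum of ground states for each of these sizes. The series with $4m$ sites consists of prisms over $2m$-gons and contains the cube at $m=2$. The cube is thus one of infinitely many such clusters, which answers the question of Ref. [5].

### D. The fcc and fcc-kagome lattices

At the fcc point $\pi n_a$, the dipolar matrix is traceless and uniaxial, so it equals $\kappa(n_an_a^T-1)$. In the notation of Eq. (6), the dipolar energy per fcc site of any L-point configuration is

$$
\frac{\kappa}{8}\Big[(\operatorname{tr}A)^2+|y_0+b(A)|^2-\sum_{a=0}^3|y_a|^2\Big]. \tag{11}
$$

Setting $y_0=0$ removes one sublattice and gives the fcc-kagome lattice. Equation (11) then reduces to Eq. (4) of Ref. [4], and $\kappa$ is a positive multiple of the lattice sum $\delta\approx1.70$ evaluated there. We use only its sign.

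On the full fcc lattice, add an isotropic antiferromagnetic second-neighbor exchange $J_2$. Its transform $2J_2\sum_j\cos k_j$ has nondegenerate minima exactly at the L points. The dipolar matrix is bounded, and it is smooth and even about these points. For large $J_2$ the minimum therefore stays at L, with $e=2$. This commensurate cubic LT system has a four-dimensional ground-state set, so the largest dimension in Table II is attained.

For pure dipoles on the fcc-kagome lattice, Ref. [4] found numerically that the ground states lie in the L-point sector, and parametrized them by two angles. Reference [7] singled out this case as unexplained. Within this sector, Eq. (11) shows that the minimizers lie in a five-dimensional lowest eigenspace. The matrix $A$ has diagonal $(a,b,c)$ with $a+b+c=0$, and an antisymmetric off-diagonal part with entries $p,q,r$. Its rows have unit length exactly when

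$$
2p^2=1+2bc,\qquad 2q^2=1+2ca,\qquad 2r^2=1+2ab .
$$

The allowed $(a,b,c)$ fill a curved hexagon. One of $p,q,r$ vanishes on each side, and two vanish at each corner. The eight sign choices thus give eight hexagons, glued in pairs along sides and in fours at corners. The resulting closed surface is connected, and it is orientable because neighboring hexagons have opposite signs of $pqr$. Its Euler characteristic is $8-24+12=-4$, so it has *genus three*.

The quantity $a^2+b^2+c^2$ is an admissible single-ion anisotropy, and it varies over this surface. By Result 1, the surface is not a single class, so its degeneracy is not enforced by the fcc-kagome space group. It is inherited from the parent fcc lattice through Eq. (11). An arbitrarily weak positive anisotropy of this form leaves only eight minimizers in the sector.

## V. Concluding Remarks

The point group alone does not determine the ground-state degeneracy of classical dipoles. The degeneracy that symmetry enforces is the class in Eq. (2), and for generic couplings there is no other. On Bravais lattices, the non-accidental LT manifolds form a short list that includes tori, products of spheres and a four-dimensional set. For the pure dipolar interaction, further degeneracies can be inherited from a parent lattice or forced by topology.

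Several questions remain. Result 1 does not decide whether a given pure dipolar system is generic. Result 3 excludes sites on mirrors, so it covers neither the kagome nor the fcc-kagome lattice. For the latter, the identification of the ground-state sector still rests on the numerics of Ref. [4]. Result 4 proves that degenerate positions exist but does not locate them. Since such positions can be tuned in lithographic arrays, they offer a way to study order by disorder on lattices of low symmetry.

## References

[1] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[2] P. I. Belobrov, R. S. Gekht and V. A. Ignatchenko, Sov. Phys. JETP **57**, 636 (1983).

[3] S. Prakash and C. L. Henley, Phys. Rev. B **42**, 6574 (1990).

[4] A. R. Way, K. P. W. Hall, I. Saika-Voivod, M. L. Plumer and B. W. Southern, Phys. Rev. B **98**, 214417 (2018); arXiv:1806.08330.

[5] J. Schönke, T. M. Schneider and I. Rehberg, Phys. Rev. B **91**, 020410(R) (2015); arXiv:1408.4412.

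[6] N. Leo et al., Nat. Commun. **9**, 2850 (2018).

[7] D. Schildknecht, M. Schütt, L. J. Heyderman and P. M. Derlet, arXiv:1903.01160.

[8] T. Jo and K. Hirai, J. Phys. Soc. Jpn. **53**, 3183 (1984); Z. Xiong and X.-G. Wen, arXiv:1208.1512; P. Balla, Y. Iqbal and K. Penc, arXiv:2007.00376.

[9] L. Thaivalappil and S.-M. Huang, arXiv:2611.23882.

[10] L. Savary, K. A. Ross, B. D. Gaulin, J. P. C. Ruff and L. Balents, Phys. Rev. Lett. **109**, 167201 (2012).

[11] J. Batle, arXiv:2609.02936.

[12] J. Batle, arXiv:2609.02934.

[13] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981); A. Giuliani, J. L. Lebowitz and E. H. Lieb, arXiv:0707.3760; A. Giuliani, arXiv:0803.3576.

[14] T. Bendory and D. Edidin, arXiv:2210.15727.

[15] S. Mazur, Studia Math. **4**, 70 (1933); R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, 1979).

[16] C. J. Bradley and A. P. Cracknell, *The Mathematical Theory of Symmetry in Solids* (Clarendon Press, 1972), Chap. 3.

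[17] For images and reflection groups, see M. Olshanii, Y. Styrkas, D. Yampolsky, V. Dunjko and S. G. Jackson, arXiv:1904.04655.

[18] W. F. Brown, Jr., *Magnetostatic Principles in Ferromagnetism* (North-Holland, 1962).
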